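\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\art}{\mathtt{art}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}

\newenvironment{thm}[1]{\label{#1}{\bf Theorem.\ }\em}{\par}
\newenvironment{prop}[1]{\label{#1}{\bf Proposition.\ }\em}{\par}
\newenvironment{lem}[1]{\label{#1}{\bf Lemma.\ }\em}{\par}
\newenvironment{cor}[1]{\label{#1}{\bf Corollary.\ }\em}{\par}

\begin{document}

\title[Universal deformations]{Universal deformations of local group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when an action of a finite group on $k[[t]]$ in characteristic $p$
has a universal formal deformation. No assumption is made on the group. A
universal deformation exists if all ramification breaks are at most $p-2$.
If $p$ is odd and the last break exceeds an explicit bound depending on the
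order of the group, there is none, even in equal characteristic. Thus, in odd
characteristic, the question is answered for each group outside a finite set
of ramification filtrations.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
Let $k$ be a perfect field of characteristic $p>0$ and let $G$ be a finite
group of $k$-automorphisms of $k[[t]]$. The deformations of this action over
artinian $W(k)$-algebras form a functor $D$. Its restriction to $k$-algebras
will be denoted $D_k$. These functors are the local building blocks of the
deformation theory of curves with automorphisms.

Bertin and M\'ezard~\cite{bm} proved that $D$ has a hull. The question of
Byszewski and Cornelissen~\cite{bc} which we address is: for which actions is
the hull universal, that is, when is $D$ pro-representable? Tame actions are
rigid. For wild actions we know of two published answers.

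\subsubsection{Weak ramification}
\label{weak}
Suppose the second ramification group is trivial. Then, by~\cite{bc}, $D$ is
pro-representable unless $p=2$ and $G$ is $\mathbb Z/2$ or $(\mathbb Z/2)^2$.

\subsubsection{Higher conductor}
\label{five}
By~\cite{bck}, $D$ is pro-representable if $p=5$, $G=\mathbb Z/5$ and the
ramification break is $2$.

\subsubsection{}
These results leave open the possibility that universality fails only in
characteristic two. We show that, on the contrary, for odd $p$ it can hold
only when the conductor is bounded in terms of the order of the group.

\subsection{Main results}

Let $n=|G|$ and let $v$ be the valuation of $k((t))$. Put
$$ i(\sigma)=v(\sigma t-t),\qquad G_j=\{\sigma\in G\mid i(\sigma)>j\}. $$
A {\em break} is an integer $m\geq 1$ such that $G_m\neq G_{m+1}$.

\subsubsection{}
\begin{thm}{small}
If all the breaks are at most $p-2$, then $D$ is pro-representable.
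\end{thm}

This contains~\ref{five} and the case of odd $p$ in~\ref{weak}.

\subsubsection{}
\label{numbers}
Let $d=\sum_{\sigma\neq1}i(\sigma)$ be the exponent of the different. Define
$\epsilon$ by
$$ \epsilon\equiv -d \pmod n,\qquad 0\leq\epsilon<n.$$
To a break $m$ we assign the numbers
$$ q=|G_m|,\qquad e=\frac nq,\qquad
\delta=\frac1q\sum_{\sigma\notin G_m}i(\sigma),\qquad
\mu=\max_{\sigma\notin G_m}i(\sigma),$$
with $\delta=\mu=0$ if $G_m=G$. Note that $\delta$ and $\mu$ depend only on
the part of the filtration below $m$. Put $\kappa=2$ for odd $p$ and
$\kappa=3$ for $p=2$.

\subsubsection{}
\begin{thm}{large}
Suppose that for some break $m$ one has $q>2$ and
\begin{equation}
\label{eq:large}
m\geq\delta+\max(\mu,\ \epsilon+\kappa e).
\end{equation}
Then neither $D_k$ nor $D$ is pro-representable.
\end{thm}

\subsubsection{}
\begin{cor}{finite}
Let $p$ be odd and suppose that $D$ or $D_k$ is pro-representable. If the
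action has $l$ breaks, they are all smaller than $3n^l$. Since
$l\leq\log_pn$, for a given group only finitely many ramification filtrations
are compatible with universality.
\end{cor}

\subsection{Applications}

Let $G$ be a $p$-group of order $n>2$ with a single break $m$. Then $D$ is
pro-representable for $m\leq p-2$ and is not pro-representable for
$m\geq n-1$, see~\ref{single}. For $n=p$ the two ranges meet, so the bound in
Theorem~\ref{small} cannot be raised.

For actions which lift to characteristic zero the bound of
Corollary~\ref{finite} improves to $n-2$, and this holds for $p=2$ as well.
Moreover, a liftable action of a non-cyclic abelian $p$-group never has a
universal deformation, see~\ref{liftable}.

\subsection{What is not decided}

The classification is not complete. For odd $p$ and a given group, finitely
many filtrations may lie between the ranges of Theorems~\ref{small}
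and~\ref{large}, and we do not decide them in general. For $p=2$,
Theorem~\ref{large} gives no bound on the last break if the last ramification
group has order two.

\subsection{Structure of the sections}

Section~\ref{sect:aut} translates universality into a lifting property of
automorphisms. In Section~\ref{sect:small} we find all automorphisms of a
deformation of small conductor and deduce Theorem~\ref{small}. In
Section~\ref{sect:large} we construct a first order deformation to which a
certain invariant vector field does not extend; this proves
Theorem~\ref{large}. Neither argument requires any knowledge of the hull.
Section~\ref{sect:ex} contains the applications.

\subsection{Notation}
\label{notation}

We write $\art$ for the category of artinian local $W(k)$-algebras
$(A,\fm_A)$ with residue field $k$. Put $B_A=A[[t]]$, $B=k[[t]]$ and
$K=k((t))$. The image of $F\in B_A$ in $B$ is $\ol F$. By Weierstrass
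preparation, if $\ol F\neq0$ then $F$ is not a zero divisor and $B_A/FB_A$ is
a free $A$-module.

Automorphisms of $B_A$ are $A$-linear and continuous, so that
$\sigma(F)=F(\sigma t)$. The group of those which reduce to the identity of
$B$ is $\Gamma(A)$. The modules of vector fields are
$\Theta_A=B_A\partial_t$, $\Theta=B\partial_t$ and $\Theta_K=K\partial_t$.
Automorphisms act on them by conjugation. We put $v(F\partial_t)=v(F)$.

\subsection{Relation to other works}

The functor $D$ was studied in~\cite{bm}, where its tangent space is
identified with $H^1(G,\Theta)$. For weakly ramified actions the hull of
$D_k$ was computed by Cornelissen and Kato~\cite{ck}. The works closest to
this one are~\cite{bc} and~\cite{bck}, described above. The principle that
universality amounts to the lifting of automorphisms goes back to
Schlessinger~\cite{sch}. For ramification groups we refer to Serre~\cite{se}.

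\section{Lifting automorphisms}
\label{sect:aut}

In this section we recall the criterion of universality and extract from it a
condition on vector fields.

\subsection{The functor}

A {\em lifting} over $A\in\art$ is a homomorphism $\rho:G\to\Aut(B_A)$ which
reduces to the given action. By definition, $D(A)$ is the set of liftings
modulo conjugation by $\Gamma(A)$. We denote by $Z(\rho)$ the centralizer of
$\rho(G)$ in $\Gamma(A)$.

If $D$ is pro-represented by $R$, then $D_k$ is pro-represented by $R/pR$. In
the rest of this section each statement has a version for $D_k$, in which all
rings are $k$-algebras. The proofs are the same.

\subsubsection{}
\begin{prop}{criterion}
The functor $D$ is pro-representable if and only if the following holds. For
each surjection $A'\to A$ in $\art$ and each lifting $\rho'$ over $A'$, with
reduction $\rho$ over $A$, the map $Z(\rho')\to Z(\rho)$ is surjective.
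\end{prop}
\begin{proof}
Since $D$ has a hull, by~\cite{sch}, Theorem 2.11, it is pro-representable if
and only if the maps
\begin{equation}
\label{eq:H4}
D(A'\times_AA')\longrightarrow D(A')\times_{D(A)}D(A')
\end{equation}
are injective.

Assume that automorphisms lift. Suppose that two liftings over $A'\times_AA'$
become conjugate on the two factors, by means of $\gamma_1$ and $\gamma_2$.
The reductions of $\gamma_1$ and $\gamma_2$ over $A$ differ by an element of a
centralizer. Lifting this element and correcting $\gamma_2$, we make the
reductions equal. The pair $(\gamma_1,\gamma_2)$ then conjugates the original
liftings.

Conversely, assume that~(\ref{eq:H4}) is injective. Let $\gamma\in\Gamma(A')$
be any lift of $\psi\in Z(\rho)$. The pairs $(\rho',\rho')$ and
$(\rho',\gamma\rho'\gamma^{-1})$ are liftings over $A'\times_AA'$ with the
same image under~(\ref{eq:H4}). So the first is conjugated to the second by a
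pair $(\gamma_1,\gamma_2)$ with equal reductions over $A$. Both $\gamma_1$ and
$\gamma_2^{-1}\gamma$ lie in $Z(\rho')$, and their product lifts $\psi$.
\end{proof}

\subsection{Invariant vector fields}

\subsubsection{}
\begin{cor}{fields}
Suppose that $D$ is pro-representable. Then, in the notation
of~\ref{criterion}, the map $\Theta_{A'}^G\to\Theta_A^G$ is surjective.
\end{cor}
\begin{proof}
Let $I$ be the kernel of $A'\to A$. Put $E'=A'[b]/(b^2)$ and
$E=E'/bI=A'\oplus bA$, and extend $\rho'$ to both rings by base change. For
$\theta\in\Theta_A^G$ the automorphism $1+b\theta$ of $B_E$ commutes with $G$.
By~\ref{criterion} it lifts to an automorphism of $B_{E'}$ commuting with $G$.
The latter is the identity modulo $b$. Hence it equals $1+b\theta'$, where
$\theta'\in\Theta_{A'}^G$ lifts $\theta$.
\end{proof}

\subsection{The norm}

The following standard facts will be used in both main proofs.

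\subsubsection{}
\begin{lem}{norm}
Fix a lifting over $A$ and a subgroup $H\subseteq G$. Put
$s=\prod_{\tau\in H}\tau t$. Then $B_A^H=A[[s]]$, and in $B_A[[X]]$ one has
\begin{equation}
\label{eq:norm}
s(X)-s(t)=U(X)\prod_{\tau\in H}(X-\tau t)
\end{equation}
with $U$ invertible. An element $\psi\in\Gamma(A)$ is determined by $\psi(s)$.
\end{lem}
\begin{proof}
By Weierstrass preparation, $s(X)-s(t)$ is a unit times a monic polynomial of
degree $|H|$. This polynomial vanishes at the $|H|$ elements $\tau t$, whose
differences are not zero divisors. This gives~(\ref{eq:norm}).

The powers $t^j$, $0\leq j<|H|$, form a basis of $B_A$ over $A[[s]]$. If
$F=\sum c_jt^j$ is invariant, the polynomial $\sum c_jX^j-F$ has degree less
than $|H|$ and vanishes at all $\tau t$. So it is zero, and $F=c_0$.

For the last claim we may assume $\psi(s)=s$. Put $X=\psi t$
in~(\ref{eq:norm}). The factors with $\tau\neq1$ are not zero divisors, so
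$\psi t=t$.
\end{proof}

\section{Small conductor}
\label{sect:small}

In this section we prove Theorem~\ref{small}. The main point is that, when the
conductor is small, all automorphisms of a lifting act trivially on the fixed
divisor of a wild element.

\subsection{Commuting automorphisms}

\subsubsection{}
\begin{lem}{commute}
Let $1\leq m\leq p-2$ and let $\sigma,\psi$ be commuting automorphisms of
$B_A$. Put $f=\sigma t-t$ and $g=\psi t-t$. If $v(\ol f)=m+1$ and
$v(\ol g)\geq m+1$, then $g\in fB_A$.
\end{lem}
\begin{proof}
We use induction on the length of $A$, the case $A=k$ being clear. Choose
$\pi\neq0$ in $\fm_A$ with $\pi\fm_A=0$. By the induction hypothesis,
$g=fu+\pi c$ for some $u,c\in B_A$. The product $\pi c$ depends only on
$\ol c$. If $\ol c$ is divisible by $\ol f$, we are done. So suppose that
$j=v(\ol c)\leq m$.

The equality $\sigma\psi t=\psi\sigma t$ reads
$$ g(t+f)-g(t)=f(t+g)-f(t).$$
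We expand both sides modulo $f^2$. The left-hand side is congruent to $g'f$.
The right-hand side is $\sum_{i\geq1}f^{[i]}g^i$, where $f^{[i]}$ are the
Hasse derivatives. Since $\pi^2=0$, one has
$g^i=(fu)^i+i\pi c(fu)^{i-1}$. Hence the right-hand side is congruent to
$f'g+2\pi f^{[2]}fuc$. Furthermore,
$$ g'f-f'g=f^2u'+\pi(c'f-f'c).$$
Therefore, $\pi$ annihilates the class of
$$ F=c'f-f'c-2f^{[2]}fuc $$
in the free $A$-module $B_A/f^2B_A$. It follows that $\ol F$ is divisible by
$t^{2m+2}$.

Write $\ol f=\alpha t^{m+1}+\ldots$ and $\ol c=\beta t^j+\ldots$. The
reduction of the last term of $F$ has valuation at least
$(m-1)+(m+1)+j>m+j$. So the coefficient of $t^{m+j}$ in $\ol F$ is
$(j-m-1)\alpha\beta$. It is not zero, because $0<m+1-j<p$. Since $m+j<2m+2$,
this is a contradiction.
\end{proof}

\subsection{The centralizer of the wild inertia}

\subsubsection{}
\label{setup}
Suppose that all breaks are at most $p-2$ and that $P=G_1$ is not trivial. The
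breaks are congruent to each other modulo $p$, see~\cite{se}, IV, \S2,
Proposition~11. So there is only one break $m$, and $P=G_m/G_{m+1}$ is
abelian.

Fix $\sigma\neq1$ in $P$. Given a lifting $\rho$ over $A$, put
$$ f=\sigma t-t,\qquad s=\prod_{\tau\in P}\tau t,\qquad
h=\prod_{\tau\in P}\tau(f).$$
These elements are compatible with base change, and $s$ and $h$ are
$P$-invariant.

\subsubsection{}
\begin{prop}{centralizer}
For each $\psi\in Z(\rho|_P)$ there is a unique $a\in\fm_A[[s]]$ such that
$\psi(s)=s+ha$. The assignment $\psi\mapsto a$ is a bijection
$Z(\rho|_P)\to\fm_A[[s]]$.
\end{prop}
\begin{proof}
By Lemma~\ref{commute}, $\tau t=t+fu_\tau$ for each $\tau\in P$. Here $u_1=0$.
For $\tau\neq1$ the element $u_\tau$ is a unit, since $i(\tau)=m+1$. The
element $\tau(f)=f(t+fu_\tau)$ is divisible by $f$ and its reduction has
valuation $m+1$. Hence $h$ is a unit times $f^{|P|}$. Substituting $X=t+fY$
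in~(\ref{eq:norm}), we get
$$ s(t+fY)-s(t)=U(t+fY)\,f^{|P|}\prod_{\tau\in P}(Y-u_\tau)=h\,\Phi(Y),$$
where $\Phi\in B_A[[Y]]$ has zero constant term and an invertible linear term.
Such a series has an inverse under composition. So it defines a bijection of
the nilpotent ideal $\fm_AB_A$ onto itself.

Let $\psi\in Z(\rho|_P)$. By Lemma~\ref{commute}, $\psi t=t+fu$, and
$u\in\fm_AB_A$ since $\psi\in\Gamma(A)$. Thus $\psi(s)=s+ha$ with
$a=\Phi(u)\in\fm_AB_A$. The elements $\psi(s)$, $s$, $h$ are $P$-invariant and
$h$ is not a zero divisor. So $a$ is unique and invariant. By
Lemma~\ref{norm}, $a\in\fm_A[[s]]$ and $a$ determines $\psi$.

Conversely, let $a\in\fm_A[[s]]$. Define $\psi\in\Gamma(A)$ by
$\psi t=t+f\Phi^{-1}(a)$, so that $\psi(s)=s+ha$. For $\tau\in P$ the element
$\tau\psi\tau^{-1}$ of $\Gamma(A)$ also sends $s$ to $s+ha$. By
Lemma~\ref{norm} it equals $\psi$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{small}}
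We check the condition of~\ref{criterion}. It is enough to consider a
surjection $A'\to A$ whose kernel $I$ is annihilated by $\fm_{A'}$.

The map $Z(\rho'|_P)\to Z(\rho|_P)$ is surjective. This is obvious if $P=1$.
Otherwise, Proposition~\ref{centralizer} identifies it with
$\fm_{A'}[[s]]\to\fm_A[[s]]$.

Let $\psi\in Z(\rho)$. Its lifts to $Z(\rho'|_P)$ form a non-empty affine
space over the $k$-vector space $I\otimes_k\Theta^P$. Conjugation defines an
affine action of $G/P$ on this space. The order of $G/P$ is prime to $p$, so
the action has a fixed point. This is a lift of $\psi$ to $Z(\rho')$.
\qed

\section{Large conductor}
\label{sect:large}

In this section we prove Theorem~\ref{large} and Corollary~\ref{finite}. Only
the deformations over $k[a]/(a^2)$ have to be examined.

\subsection{The obstruction}

\subsubsection{}
\label{xi}
Let now $s=\prod_{\sigma\in G}\sigma t$, so that $K^G=k((s))$ and $v(s)=n$.
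Differentiating~(\ref{eq:norm}) with respect to $X$ at $X=t$, we get
$v(s')=d$. Therefore,
$$ \xi=s^{(d+\epsilon)/n}\,\frac{\partial}{\partial s} $$
is an element of $\Theta^G$ of valuation $\epsilon$. Since
$\Theta_K^G=K^G\xi$, any non-zero element of $\Theta_K^G$ has valuation
congruent to $\epsilon$ modulo $n$.

\subsubsection{}
\begin{lem}{bracket}
Suppose that $D_k$ is pro-representable. Let $\phi\in\Theta_K$ satisfy
$\sigma\phi\sigma^{-1}-\phi\in\Theta$ for all $\sigma\in G$. Then
$v([\xi,\phi])$ is either non-negative or congruent to $\epsilon$ modulo $n$.
\end{lem}
\begin{proof}
Let $A=k[a]/(a^2)$. The automorphisms
$$ \rho(\sigma)=(1+a\phi)\,\sigma\,(1-a\phi)
=\bigl(1+a(\phi-\sigma\phi\sigma^{-1})\bigr)\sigma $$
of $A\otimes_kK$ preserve $B_A$ and define a lifting over $A$. By
Corollary~\ref{fields} there exists $\theta\in\Theta$ such that $\xi+a\theta$
commutes with all $\rho(\sigma)$. Then
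$$ (1-a\phi)(\xi+a\theta)(1+a\phi)=\xi+a(\theta+[\xi,\phi]) $$
commutes with all $\sigma$. Thus $\theta+[\xi,\phi]\in\Theta_K^G$, and the
claim follows from~\ref{xi}.
\end{proof}

\subsection{An almost invariant function}

\subsubsection{}
Fix a break $m$ and put $N=G_m$. We keep the notation of~\ref{numbers}. The
subgroup $N$ is normal, and the function $i$ is constant on each of its
non-trivial cosets. In fact, if $\sigma\notin N$ and $\nu\in N$, then
$$ \sigma\nu t-t=\sigma(\nu t-t)+(\sigma t-t) $$
and $i(\nu)>m\geq i(\sigma)$.

Choose a set $T$ of representatives for $G/N$, with $1\in T$. Then $|T|=e$ and
$\delta=\sum_{\tau\in T,\,\tau\neq1}i(\tau)$. We define
$$ w=\prod_{\tau\in T}\tau t.$$

\subsubsection{}
\begin{lem}{w}
1. One has $v(w)=e$ and $\sigma(w)/w\in1+t^mB$ for all $\sigma\in G$.

2. If $m\geq\delta+\mu$, then $v(w')=\delta$.
\end{lem}
\begin{proof}
1. For $\tau\in T$ write $\sigma\tau=\tau_1\nu$ with $\tau_1\in T$ and
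$\nu\in N$. Since $\nu t/t\in1+t^mB$, we have
$\sigma\tau t/\tau_1t\in1+t^mB$. It remains to note that $\tau\mapsto\tau_1$
is a permutation of $T$.

2. By Weierstrass preparation, $w(X)-w(t)$ is a unit of $B[[X]]$ times a monic
polynomial $Q\in B[X]$ of degree $e$. Thus $Q(t)=0$ and $v(w')=v(Q'(t))$. By
the first part, $v(Q(\tau t))\geq e+m$ for $\tau\in T$. Lagrange interpolation
at the points $\tau t$ gives
$$ Q(X)=\prod_{\tau}(X-\tau t)+
\sum_{\tau\neq1}Q(\tau t)\prod_{\eta\neq\tau}\frac{X-\eta t}{\tau t-\eta t},$$
where $\tau$ and $\eta$ run through $T$. Each of the products contains the
factor $X-t$. Hence
$$ Q'(t)=\prod_{\tau\neq1}(t-\tau t)+
\sum_{\tau\neq1}Q(\tau t)\,
\frac{\prod_{\eta\neq1,\tau}(t-\eta t)}{\prod_{\eta\neq\tau}(\tau t-\eta t)}.$$
The first term has valuation $\delta$. The denominators have valuation
$\sum_{\eta\neq\tau}i(\tau^{-1}\eta)=\delta$, and the numerators have
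valuation $\delta-i(\tau)$. So each term of the sum has valuation at least
$e+m-\mu>\delta$.
\end{proof}

\subsection{End of the proof}

\subsubsection{Proof of Theorem~\ref{large}}
Let $j_0$ be the least integer such that $j_0e\geq-m-\epsilon$. For
$j\geq j_0$ put $\phi_j=w^j\xi$. By Lemma~\ref{w}(1),
$$ v(\sigma\phi_j\sigma^{-1}-\phi_j)\geq je+\epsilon+m\geq0,$$
so $\phi_j$ satisfies the hypothesis of Lemma~\ref{bracket}. One has
$$ [\xi,\phi_j]=\xi(w^j)\,\xi=j\,w^{j-1}w'\,\xi(t)\,\xi.$$
By~(\ref{eq:large}) we can apply Lemma~\ref{w}(2). So, if $p$ does not divide
$j$, the valuation of the bracket is
$$ \lambda_j=(j-1)e+\delta+2\epsilon.$$

Let $j_0\leq j\leq j_0+\kappa$. Since $(j_0-1)e<-m-\epsilon$, the
inequality~(\ref{eq:large}) gives
$$ \lambda_j<-m+\delta+\epsilon+\kappa e\leq0.$$
As $n=eq$, the integers $j$ for which $\lambda_j\equiv\epsilon\pmod n$ form at
most one residue class modulo $q$.

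We claim that one of our $\kappa+1$ consecutive values of $j$ is prime to $p$
and lies outside this class. If $p$ is odd, there are three values. Since
$p,q\geq3$, each of the two conditions excludes at most one of them. If $p=2$,
there are four values and $4$ divides $q$. Two of the values are odd, and
these are distinct modulo $q$.

For such $j$ the valuation $\lambda_j$ is negative and is not congruent to
$\epsilon$ modulo $n$. By Lemma~\ref{bracket}, $D_k$ is not pro-representable.
Therefore, neither is $D$.
\qed

\subsubsection{Proof of Corollary~\ref{finite}}
Let $m_1<\ldots<m_l$ be the breaks and put $m_0=0$. For the break $m_r$ one
has
$$ q\geq3,\qquad e\leq n/3,\qquad \mu\leq m_{r-1}+1,\qquad
\delta\leq(e-1)\mu.$$
By Theorem~\ref{large}, the inequality~(\ref{eq:large}) fails for $m_r$. Hence
$$ m_r<\delta+\mu+\epsilon+2e\leq e(m_{r-1}+3)+n-1.$$
It follows that
$$ m_r+3\leq\frac n3(m_{r-1}+3)+n+1\leq n(m_{r-1}+3).$$
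By induction, $m_l+3\leq3n^l$.
\qed

\section{Examples}
\label{sect:ex}

\subsection{Actions with one break}

Let $V$ be a non-zero finite additive subgroup of $k$ and let $m\geq1$ be
prime to $p$. The formula
$$ t\mapsto t(1+ct^m)^{-1/m},\qquad c\in V,$$
defines an action of $V$ whose only break is $m$. The following applies to
these and to all other actions of $p$-groups with one break.

\subsubsection{}
\begin{cor}{single}
Let $G$ be a $p$-group of order $n>2$ acting with a single break $m$. If
$m\leq p-2$, then $D$ and $D_k$ are pro-representable. If $m\geq n-1$, then
neither of them is.
\end{cor}
\begin{proof}
The first claim is Theorem~\ref{small}. For the second, note that $e=1$,
$\delta=\mu=0$ and $d=(n-1)(m+1)$. So $\epsilon$ is the remainder of $m+1$
modulo $n$. If $m+1\geq n$, then $\epsilon\leq m+1-n\leq m-\kappa$, which
is~(\ref{eq:large}).
\end{proof}

\subsection{Actions which lift to characteristic zero}

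Let $O$ be a discrete valuation ring which is a finite extension of $W(k)$
and has residue field $k$. We call the action {\em liftable} if, for some such
$O$, it is the reduction of an action on $O[[t]]$. Here $p$ is arbitrary.

\subsubsection{}
\begin{prop}{liftable}
Suppose that the action is liftable and that $D$ is pro-representable. Then
all breaks are at most $n-2$. If, in addition, $G$ is an abelian $p$-group,
then it is cyclic.
\end{prop}
\begin{proof}
Apply Corollary~\ref{fields} to the artinian quotients of $O$ and pass to the
limit. We get an invariant vector field $g\partial_t$, $g\in O[[t]]$, which
lifts $\xi$. Let $\Delta$ be the open unit disc in an algebraic closure of the
fraction field of $O$. Since $v(\ol g)=\epsilon$, the series $g$ has at most
$\epsilon$ zeros in $\Delta$.

Let $\Sigma\subset\Delta$ be the set of points with non-trivial stabilizer. In
characteristic zero a finite stabilizer acts faithfully on the tangent line.
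So the stabilizers are cyclic, and $(\sigma t)'(x)\neq1$ whenever
$\sigma\neq1$ fixes $x$. The invariance of $g\partial_t$ means that
$g\cdot(\sigma t)'=g(\sigma t)$. Hence $g$ vanishes on $\Sigma$, and
\begin{equation}
\label{eq:count}
|\Sigma|\leq\epsilon\leq n-1.
\end{equation}
For $\sigma\neq1$ the series $\sigma t-t$ has $i(\sigma)\geq1$ zeros in
$\Delta$, and all of them are simple. So~(\ref{eq:count}) gives
$i(\sigma)\leq n-1$. This is the first claim.

Suppose now that $G$ is a non-cyclic abelian $p$-group. Write
$G=\langle c\rangle\times H$, where $\langle c\rangle$ is a cyclic factor of
the least order $r>1$. There are at least $r$ elements $\eta\in H$ such that
$\eta^r=1$. The subgroups $\langle c\eta\rangle$ have order $r$ and are
distinct. They are maximal cyclic subgroups, because $c\eta$ is not a $p$-th
power. Each of them has a fixed point in $\Delta$ and, by maximality, is the
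full stabilizer of this point. Thus $\Sigma$ contains $r$ different orbits of
cardinality $n/r$, which contradicts~(\ref{eq:count}).
\end{proof}

\end{document}
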